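\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{d}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact stationary state of a run-and-tumble particle with any number of internal states in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a harmonically trapped run-and-tumble particle whose velocity follows an arbitrary irreducible jump process on $n$ states. We obtain its stationary position distribution for all $n$, all velocities and all jump rates, as the product of two explicit matrix series which converge geometrically. The same matrices give the amplitudes of the singularities of the distribution. We then show that the problem has an exact decimation: if the states form blocks whose velocities are the level sets of a polynomial, the position is a Dirichlet average of the roots of an equation set by a particle with fewer states. This gives closed forms for a particle with several speeds and direction reversals, for the joint distribution of a particle which turns and reverses along the axes of a $d$-dimensional lattice, and for a hierarchy of clock models with any number of orientations. In the first of these families, for any number of non-zero speeds, the distribution undergoes a shape-transition exactly when the velocity decorrelation rate equals twice the stiffness of the trap.
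\end{abstract}

\section{Introduction}

Active particles convert energy taken from their surroundings into persistent motion. Swimming bacteria and synthetic colloids are familiar examples \cite{Berg,Bechinger}. Persistence has visible consequences even for a single particle. In a trap, the stationary state is not of the Boltzmann form, and the particle may be found mostly far from the minimum of the potential \cite{TC,Dhar}.

The run-and-tumble particle (RTP) is a minimal model of this behaviour. Its propulsion velocity is fixed by an internal state which changes at random times. In the simplest version the velocity flips between $\pm v_0$ at rate $\gamma$. In a harmonic trap of stiffness $\mu$ the stationary distribution is then \cite{Dhar}
\begin{equation}
P(x)\propto\left[1-\left(\frac{\mu x}{v_0}\right)^2\right]^{\beta-1},\qquad \beta=\frac{\gamma}{\mu}, \label{two}
\end{equation}
which changes from a double-peaked to a single-peaked shape at $\beta=1$. Basu, Majumdar, Rosso, Sabhapandit and Schehr \cite{Basu} solved a three-state model with velocities $0,\pm v_0$ in terms of hypergeometric functions. They posed the stationary state of a general $n$-state RTP as an open problem.

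Several cases have been solved since. The model of Ref.~\cite{Basu} is the projection of a planar RTP with four orientations. Smith, Le Doussal, Majumdar and Schehr \cite{Smith} found the joint distribution of this planar model by splitting it into two independent two-state particles. Unequal run and tumble times were studied in Ref.~\cite{Sun}, and isotropic tumbles in Ref.~\cite{Frydel}. The most general result known to us is that of Gu\'eneau, Majumdar and Schehr \cite{GMS}. They allow any set of velocities, provided that tumbles occur at a fixed rate and that each new velocity is drawn independently of the old one. The position is then the mean of a Dirichlet process \cite{CR}. This assumption excludes any preference for particular turns, and it excludes the model of Ref.~\cite{Basu} itself.

The same process describes gene expression with a multistate promoter. In that setting the moments and a stick-breaking representation are known for general rates, while explicit densities are known for uncorrelated jumps and for promoters with a single active state \cite{Dattani,Herbach,Lippitt}. For general one-dimensional switching systems, Bakhtin, Hurth and Mattingly \cite{BHM} found the leading behaviour of the density near the points where one of the drifts vanishes, up to constant prefactors. To our knowledge, no explicit expression for the density has been given for arbitrary velocities and rates.

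In this article we give such an expression, Eq.~\eqref{main}. It holds for every $n$, contains no constants left to be fixed by boundary conditions, and comes with an explicit error bound. It also yields the singular amplitudes, Eq.~\eqref{K}. Our second result is the decimation formula \eqref{dec}, which expresses the position of a large class of RTPs with correlated tumbles through that of an RTP with fewer states. It produces closed forms for models with arbitrarily many states, among them Eqs.~\eqref{Psym}, \eqref{joint} and \eqref{clock}. The distribution of Ref.~\cite{Basu}, the planar stationary state of Ref.~\cite{Smith} and the $N$-state distribution of Ref.~\cite{GMS} are special cases of the two results.

\section{Model}

The position of the particle obeys the Langevin equation
\begin{equation}
\dot x=-\mu x+v_{\sigma(t)}. \label{lang}
\end{equation}
The internal state $\sigma(t)\in\{1,\dots,n\}$ jumps from $j$ to $k$ at rate $\gamma_{jk}$. We assume only that every state can be reached from every other, and that the velocities are not all equal. Different states may share a velocity. We set $\mu=1$; it is restored by $v_j\to v_j/\mu$ and $\gamma_{jk}\to\gamma_{jk}/\mu$.

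Let $V=\mathrm{diag}(v_1,\dots,v_n)$, and let $Q$ be the rate matrix,
\begin{equation}
Q_{jk}=\gamma_{jk}\quad(j\ne k),\qquad Q_{jj}=-\beta_j,\qquad \beta_j=\sum_{k\neq j}\gamma_{jk}.
\end{equation}
We write $\nu$ for the stationary distribution of $\sigma$, so that $\nu Q=0$. All vectors of probabilities are row vectors, and a scalar added to a matrix is a multiple of the identity. The probability densities $P_j(x,t)$ of the position in state $j$ satisfy the Fokker-Planck equations
\begin{equation}
\frac{\partial P_j}{\partial t}=\frac{\partial}{\partial x}\big[(x-v_j)P_j\big]+\sum_k P_kQ_{kj}. \label{FP}
\end{equation}
We seek the stationary densities $P_j(x)$ and their sum $P(x)$.

\medskip
\noindent{\bf Stationary state:} Two solutions of Eq.~\eqref{lang} driven by the same $\sigma(t)$ approach each other as $e^{-t}$. The stationary state is therefore unique. It is the law of $(X,\sigma(0))$, where
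\begin{equation}
X=\int_{-\infty}^0\id t\;e^{t}\,v_{\sigma(t)}
\end{equation}
and $\sigma(t)$ is stationary. The position lies between the smallest and largest velocities, $v_-$ and $v_+$. Both belong to the support, since the particle can remain in one state for an arbitrarily long time.

Let $\la f\ra_j$ denote the stationary average of $f(X)$ times the indicator of $\sigma(0)=j$. For smooth $f$, stationarity of this average gives the weak form of Eq.~\eqref{FP},
\begin{equation}
\la (v_j-X)f'(X)\ra_j+\sum_k\la f(X)\ra_kQ_{kj}=0. \label{weak}
\end{equation}
We use two choices of $f$. The first is $f=(X-x)^l$, with $x$ a fixed point. It shows that the vector of moments $(M_l)_j=\la(X-x)^l\ra_j$ obeys the known recursion \cite{Herbach,Lippitt}
\begin{equation}
M_l=M_{l-1}\,(V-x)\,(1-Q/l)^{-1},\qquad M_0=\nu. \label{mom}
\end{equation}
The inverse exists, because $(1-Q/l)^{-1}=l\int_0^\infty\id t\,e^{-lt}e^{Qt}$ is a stochastic matrix.

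The second choice is $f=(z-X)^{-\lambda}$, with $\lambda>0$ and $z\notin(-\infty,v_+]$. Put $g_j(z)=\la(z-X)^{-\lambda}\ra_j$. Writing $v_j-X=(v_j-z)+(z-X)$ in Eq.~\eqref{weak}, we get
\begin{equation}
g'(z)\,(z-V)+g(z)\,(\lambda+Q)=0. \label{ode}
\end{equation}
The exponent $\lambda$ is at our disposal. The advantage of $g$ over the $P_j$ is that it is fixed by one condition at infinity, $g\simeq\nu z^{-\lambda}$. No matching at the points $x=v_j$ is needed.

\section{Exact Solution}

We first take $\lambda=1$, which solves the general problem. We then match $\lambda$ to an eigenvalue of $-Q$, which gives the closed forms.

\subsection{Position distribution for arbitrary rates}

For $\lambda=1$ we write $G_j(z)=\la(z-X)^{-1}\ra_j$. This is the Stieltjes transform, and Eq.~\eqref{ode} reads
\begin{equation}
G'(z)\,(z-V)+G(z)\,(1+Q)=0. \label{odeG}
\end{equation}
The only finite singular points of this linear system are the velocities. Hence $G$ continues analytically from the upper half-plane across every other real point $x$. By Stieltjes inversion, the stationary law has an analytic density there,
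\begin{equation}
P_j(x)=-\frac1\pi\im G_j(x+\ii0). \label{inv}
\end{equation}

There are also no delta peaks at the velocities. Let $a_j$ be the probability that $X=v$ and $\sigma=j$, and set $z=v+\ii\epsilon$. As $\epsilon\to0$, dominated convergence gives $\ii\epsilon\,G\to a$ and $(\ii\epsilon)^2G'\to-a$. If $v_j\ne v$, multiplying the $j$-th component of Eq.~\eqref{odeG} by $(\ii\epsilon)^2$ gives $a_j=0$. If $v_j=v$, multiplying it by $\ii\epsilon$ gives $(aQ)_j=0$. The restriction of $Q$ to the states of velocity $v$ is invertible, because the jump process eventually leaves this set. Thus $a=0$, and Eq.~\eqref{inv} describes the whole distribution.

It remains to compute $G(x+\ii0)$. The moment expansion of $G$ does not converge there, so we pass through an intermediate point $x+\ii s$. Choose any $s>\max_j|v_j-x|$ and define the diagonal matrix
\begin{equation}
T=\frac{V-x}{\ii s}.
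\end{equation}
Define also two sequences of matrices by $\Phi_0=\Psi_0=1$ and
\begin{equation}
\Phi_l=\Phi_{l-1}\,T\left(1-\frac Ql\right)^{-1},\qquad
\Psi_l=\Psi_{l-1}\left(1+\frac Ql\right)(1-T)^{-1}. \label{PhiPsi}
\end{equation}
Their sums $\Phi=\sum_{l\ge0}\Phi_l$ and $\Psi=\sum_{l\geq 0}\Psi_l$ are matrix series of hypergeometric type, since consecutive terms differ by a factor rational in $l$ (compare Ref.~\cite{Tirao}).

Expanding $[\ii s-(X-x)]^{-1}$ in powers of $X-x$ and using Eq.~\eqref{mom}, we find
\begin{equation}
G(x+\ii s)=\frac{\nu\,\Phi}{\ii s}. \label{step1}
\end{equation}
Next, differentiating Eq.~\eqref{odeG} $l-1$ times gives $G^{(l)}(z-V)=-G^{(l-1)}(l+Q)$. At $z=x+\ii s$ we have $z-V=\ii s(1-T)$. The Taylor series about this point is therefore
\begin{equation}
G\big(x+\ii s(1-t)\big)=G(x+\ii s)\sum_{l\ge0}\Psi_l\,t^l. \label{step2}
\end{equation}
If $x$ is not one of the velocities, the series converges beyond $t=1$, as we check below. Setting $t=1$ and using Eqs.~\eqref{inv} and \eqref{step1}, we obtain the stationary state of the general $n$-state RTP,
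\begin{equation}
\boxed{\;P_j(x)=\frac{1}{\pi s}\,\re\,(\nu\,\Phi\,\Psi)_j,\qquad P(x)=\sum_jP_j(x).\;} \label{main}
\end{equation}
This is valid for all $x\notin\{v_1,\dots,v_n\}$. The result is normalized, and it does not depend on $s$.

\medskip
\noindent{\bf Convergence:} We use the matrix norm $\|M\|=\max_j\sum_k|M_{jk}|$, and set $\beta_*=\max_j\beta_j$ and
\begin{equation}
\tau=\max_j\frac{|v_j-x|}{s}<1,\qquad \eta=\max_j\left[1+\frac{(v_j-x)^2}{s^2}\right]^{-1/2}<1.
\end{equation}
A stochastic matrix has norm one, so $\|\Phi_l\|\le\tau^l$. Further, $\|(1-T)^{-1}\|=\eta$ and
\begin{equation}
\|1+Q/l\|=\max_j\big(|1-\beta_j/l|+\beta_j/l\big).
\end{equation}
This equals $1$ for $l\ge\beta_*$ and is at most $2\beta_*/l$ for smaller $l$. The product of these norms from $1$ to $l$ is thus bounded by a single term of the series of $e^{2\beta_*}$, which gives $\|\Psi_l\|\le e^{2\beta_*}\eta^l$. If $L$ terms are kept in each series, the error in $P(x)$ is at most
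\begin{equation}
\frac{e^{2\beta_*}\,(\tau^L+\eta^L)}{\pi s\,(1-\tau)(1-\eta)}.
\end{equation}
The number of states does not enter this bound.

\medskip
\noindent{\bf Behaviour near $x=v_j$:} Suppose that no other state has the velocity $v_j$. Write Eq.~\eqref{odeG} as $G'=-G(1+Q)(z-V)^{-1}$. The coefficient matrix has a simple pole at $v_j$, and only the $j$-th column of its residue is non-zero. The eigenvalues of the residue are $0$, repeated $n-1$ times, and $\beta_j-1>-1$. The latter has the unit vector $e_j$ as a left eigenvector. The Frobenius theory of regular singular points \cite[Ch.~4]{CL} then gives, with $w=-\ii(z-v_j)$,
\begin{equation}
G(z)=G_{\rm reg}(z)-\ii K_j\,\chi(z)\,w^{\beta_j-1}\times
\begin{cases}\Gamma(1-\beta_j), & \beta_j\neq1,2,\dots,\\[2pt] (-1)^{\beta_j}\ln w/\Gamma(\beta_j), & \beta_j=1,2,\dots\end{cases} \label{frob}
\end{equation}
Here $G_{\rm reg}$ and $\chi$ are analytic at $v_j$, $\chi$ is real on the real axis, and $\chi(v_j)=e_j$.

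The constant $K_j$ is not fixed by this local analysis. We read it off from the growth of Taylor coefficients, as is done for connection problems in Ref.~\cite{SS}. Take $x=v_j$ in Eq.~\eqref{step2}, so that $w=s(1-t)$. The singular point nearest to $t=0$ is $t=1$, since the others lie at $t=1-T_{kk}$, of modulus greater than one. Darboux's method \cite{FO} therefore applies. In both cases of Eq.~\eqref{frob}, the coefficient of $t^l$ is $-\ii K_js^{\beta_j-1}l^{-\beta_j}e_j+o(l^{-\beta_j})$. Comparing with Eqs.~\eqref{step1} and \eqref{step2}, we get
\begin{equation}
K_j=\lim_{l\to\infty}\left(\frac ls\right)^{\beta_j}(\nu\,\Phi\,\Psi_l)_j\Big|_{x=v_j}. \label{K}
\end{equation}

Now put $\xi=x-v_j$ and insert Eq.~\eqref{frob} in Eq.~\eqref{inv}. We find $P=P_{\rm reg}+P_{\rm sing}\,[1+O(\xi)]$, where $P_{\rm reg}$ and the factor in brackets are analytic at $\xi=0$. For non-integer $\beta_j$,
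\begin{equation}
P_{\rm sing}=C_\pm|\xi|^{\beta_j-1},\qquad C_\pm=\frac{\Gamma(1-\beta_j)}{\pi}\re\left[K_j\,e^{\mp\ii\pi(\beta_j-1)/2}\right], \label{sing}
\end{equation}
where $\pm$ is the sign of $\xi$. For integer $\beta_j$,
\begin{equation}
P_{\rm sing}=\frac{(-1)^{\beta_j}}{\pi\Gamma(\beta_j)}\re\left[K_j(-\ii\xi)^{\beta_j-1}\left(\ln|\xi|\mp\frac{\ii\pi}2\right)\right]. \label{singint}
\end{equation}
The exponents agree with Ref.~\cite{BHM}. Eqs.~\eqref{K}--\eqref{singint} supply the amplitudes on both sides of $v_j$, including the case $\beta_j>1$ where the singular term is subleading.

\medskip
\noindent{\bf Behaviour near $x=v_\pm$:} Let $v_j=v_+$, again carried by one state only. Then $P$ vanishes for $\xi>0$. An analytic function cannot cancel a non-integer power or a logarithm. For non-integer $\beta_j$ this forces $C_+=0$ and $P_{\rm reg}=0$. For integer $\beta_j$ the coefficient of the logarithm must vanish, and $P$ for $\xi<0$ is the difference between the two branches of Eq.~\eqref{singint}, times the analytic factor. In both cases the phase of $K_j$ is fixed up to a sign, and positivity of $P$ gives
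\begin{equation}
P(x)=\frac{|K_j|}{\Gamma(\beta_j)}\,(v_+-x)^{\beta_j-1}\,[1+O(v_+-x)]. \label{edge}
\end{equation}
Moreover $K_j\ne0$, for otherwise $P$ would vanish identically near $v_+$, which belongs to the support. The same holds at $v_-$.

The edge exponent is thus $\beta_j-1$ for all rates. In particular, it does not saturate at $2$ for $\beta>3$ in the three-state model, as is stated in the preprint of Ref.~\cite{Basu}. Indeed, the polynomial given there for $\beta=4$ factorizes as $\frac65(1-|x|)^3(1+3|x|+x^2)$.

\subsection{Position distribution for states arranged in blocks}

We need one classical identity \cite{Carlson}. Let $(D_1,\dots,D_r)$ have the Dirichlet distribution with parameters $\alpha_1,\dots,\alpha_r$, that is, a density proportional to $\prod_qD_q^{\alpha_q-1}$ on the simplex $D_q\geq0$, $\sum_qD_q=1$. Then, for real $z>\max_q y_q$,
\begin{equation}
\Big\la\Big(z-\sum_qD_qy_q\Big)^{-\sum_q\alpha_q}\Big\ra=\prod_q(z-y_q)^{-\alpha_q}. \label{dir}
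\end{equation}
Note also that, for a bounded $X$ and any one $\lambda>0$, the expansion of $\la(z-X)^{-\lambda}\ra$ at large $z$ gives all the moments. It therefore determines the law of $X$.

As a first application, take uncorrelated tumbles, $Q_{jk}=\kappa(\nu_k-\delta_{jk})$. With $\lambda=\kappa$, Eq.~\eqref{ode} becomes $g_k'=-\kappa\nu_k(z-v_k)^{-1}\sum_jg_j$. Summing over $k$ and integrating gives $\sum_jg_j=\prod_k(z-v_k)^{-\kappa\nu_k}$. Hence
\begin{equation}
X\eqd\sum_kD_kv_k,\qquad \alpha_k=\kappa\nu_k, \label{uncorr}
\end{equation}
where $\eqd$ denotes equality in distribution. This is the known result \cite{GMS,CR,Herbach}.

We now allow correlations. Let the states be divided into blocks $a=1,\dots,m$. The block label follows an arbitrary irreducible jump process, with rate matrix $A$ and stationary distribution $\omega$. On entering a block, the particle picks one of its states $k$ with probability $\theta_k>0$. While it stays in block $a$, it repeats this choice at rate $\lambda-|A_{aa}|$. For $j$ in block $a$ and $k$ in block $b$, we then have
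\begin{equation}
Q_{jk}=(\lambda\delta_{ab}+A_{ab})\,\theta_k-\lambda\delta_{jk}. \label{Qblock}
\end{equation}
We require $\lambda>0$, and $\lambda\ge|A_{aa}|$ for every block with more than one state.

For the velocities, take a real polynomial $p$ of degree $r\geq2$, and real numbers $w_1,\dots,w_m$ such that each equation $p(v)=w_a$ has only real roots. The velocities in block $a$ are these roots, weighted by their multiplicities. Equivalently,
\begin{equation}
\sum_{k\in a}\frac{\theta_k}{z-v_k}=\frac1r\,\frac{p'(z)}{p(z)-w_a}. \label{cond}
\end{equation}
Dividing $p$ and the $w_a$ by a common constant changes nothing, so we take $p$ monic in the derivation.

We use Eq.~\eqref{ode} with the same $\lambda$ as in Eq.~\eqref{Qblock}, and define $h_a=\sum_{k\in a}g_k$. For $k$ in block $b$, Eq.~\eqref{Qblock} gives $[g(\lambda+Q)]_k=\theta_k[h(\lambda+A)]_b$, so that
\begin{equation}
g_k'=-\frac{\theta_k}{z-v_k}\,[h(\lambda+A)]_b .
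\end{equation}
Summing over the block and using Eq.~\eqref{cond}, we get a closed system of size $m$,
\begin{equation}
h_b'(z)=-\frac{p'(z)}{p(z)-w_b}\left[h(z)\,\frac{\lambda+A}{r}\right]_b. \label{h}
\end{equation}
In the variable $\zeta=p(z)$ this is again of the form \eqref{ode}.

To exploit this, let $Z$ be the stationary position, in the same trap, of the $m$-state RTP with \emph{velocities $w_a$ and rate matrix $A/r$}. If all the $w_a$ coincide, $Z$ is a constant. Put $H_a(\zeta)=\la(\zeta-Z)^{-\lambda/r}\ra_a$. By Eq.~\eqref{ode} for this smaller system, $H(p(z))$ solves Eq.~\eqref{h}.

Both $h(z)$ and $H(p(z))$ are equal, at large $z$, to $z^{-\lambda}$ times a convergent series in $1/z$ with constant term $\omega$. Suppose that their difference starts with $c\,z^{-\lambda-l}$, where $l\geq1$ and $c\ne0$. The right-hand side of Eq.~\eqref{cond} behaves as $1/z$, so Eq.~\eqref{h} requires $c(l-A)=0$. This is impossible, since $l-A$ is invertible. Hence $h(z)=H(p(z))$, and summing over blocks,
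\begin{equation}
\la(z-X)^{-\lambda}\ra=\la\,[p(z)-Z]^{-\lambda/r}\ra. \label{XZ}
\end{equation}

Let $y_1(Z),\dots,y_r(Z)$ be the roots of $p(y)=Z$. They are all real. Indeed, for $\im z>0$, Eq.~\eqref{cond} shows that $[p(z)-w]/p'(z)$ has a positive imaginary part when $w$ is one of the $w_a$. This quantity is affine in $w$, so the same holds for every $w$ between $\min_aw_a$ and $\max_aw_a$. That interval contains $Z$, and so $p-Z$ has no zero in the upper half-plane.

We may thus write $p(z)-Z=\prod_q[z-y_q(Z)]$ in Eq.~\eqref{XZ} and apply Eq.~\eqref{dir} at fixed $Z$. This gives the decimation formula
\begin{equation}
\boxed{\;X\eqd\sum_{q=1}^rD_q\,y_q(Z),\qquad \alpha_1=\dots=\alpha_r=\frac\lambda r,\;} \label{dec}
\end{equation}
where the Dirichlet vector $D$ is independent of $Z$.

The matrix $A$ was arbitrary. If it describes uncorrelated jumps, $Z$ is given by Eq.~\eqref{uncorr}. If the smaller system again has the block form, the decimation can be repeated. The two ingredients have precedents: the transform with a matched exponent is that of Cifarelli and Regazzini \cite{CR}, and Ref.~\cite{Basu} uses the variable $x^2$. Their combination is what maps one RTP onto another. We now work out three families.

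\subsection{Position distribution for several speeds with reversals}

Take $p(v)=v^2$ and $w_a=u_a^2$. Block $a$ consists of the two velocities $\pm u_a$, with equal weights, or of a single state of rest if $u_a=0$. The speed follows the arbitrary process $A$. The direction is drawn afresh at each change of speed, and it also reverses at rate $(\lambda-|A_{aa}|)/2$. The column vector of velocities is an eigenvector of $Q$ with eigenvalue $-\lambda$. Thus $\lambda$ is the decay rate of the velocity autocorrelation.

The roots are $\pm\sqrt Z$, and Eq.~\eqref{dec} becomes
\begin{equation}
X\eqd Y\sqrt Z . \label{YZ}
\end{equation}
Here $Y=D_1-D_2$ is independent of $Z$ and has the density $(1-y^2)^{\lambda/2-1}/B(\frac12,\frac\lambda2)$ on $(-1,1)$, with $B$ the beta-function. Consequently,
\begin{equation}
P(x)=\frac{1}{B(\frac12,\frac\lambda2)}\Big\la Z^{(1-\lambda)/2}\,(Z-x^2)_+^{\lambda/2-1}\Big\ra, \label{Psym}
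\end{equation}
where $(\cdot)_+$ restricts the average to positive values of the argument.

If the speed is redrawn from $\omega$ at rate $\kappa$, Eq.~\eqref{uncorr} gives $Z=\sum_aD_au_a^2$ with $\alpha_a=\kappa\omega_a/2$. The two rates $\kappa$ and $\lambda$ can be varied separately, and only $\kappa=\lambda$ corresponds to Ref.~\cite{GMS}. For two speeds $u_1<u_2$, the four-state distribution is a single Euler integral,
\begin{equation}
P(x)=\frac{(u_2^2-u_1^2)^{1-\alpha_1-\alpha_2}}{B(\frac12,\frac\lambda2)B(\alpha_1,\alpha_2)}\int_{\max(x^2,u_1^2)}^{u_2^2}\!\!\id\zeta\;\zeta^{\frac{1-\lambda}2}(\zeta-x^2)^{\frac\lambda2-1}(\zeta-u_1^2)^{\alpha_2-1}(u_2^2-\zeta)^{\alpha_1-1}
\end{equation}
for $|x|<u_2$.

The model of Ref.~\cite{Basu}, with $v_0=1$, has $u_1=0$, $u_2=1$, $\lambda=\beta$ and $\alpha_1=\alpha_2=\beta/2$. The substitution $1-\zeta=(1-x^2)t$ then gives, for every $\beta>0$,
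\begin{equation}
P(x)=\frac{(1-x^2)^{\beta-1}}{B(\frac12,\frac\beta2)}\;{}_2F_1\!\left(\frac12,\frac\beta2;\beta;1-x^2\right).
\end{equation}
This reduces to $1-|x|$ for $\beta=2$ and to the elliptic integral of Ref.~\cite{Basu} for $\beta=1$.

\medskip
\noindent{\bf Shape-transition:} For $\lambda\geq2$, the quantity averaged in Eq.~\eqref{Psym} is a non-increasing function of $|x|$, and hence so is $P$. Suppose now that all the speeds are non-zero, and let $u_{\min}$ be the smallest. Since $Z\ge u_{\min}^2$, the restriction in Eq.~\eqref{Psym} plays no role for $|x|<u_{\min}$. In this region $P$ is strictly increasing in $|x|$ for $\lambda<2$, constant for $\lambda=2$, and strictly decreasing for $\lambda>2$. Restoring $\mu$, we conclude that
\begin{equation}
P\ \text{is unimodal}\quad\Longleftrightarrow\quad\lambda\ge2\mu ,
\end{equation}
with a flat top at equality. The threshold does not depend on the number of speeds, on their values, or on the rates $A$. The transition of Eq.~\eqref{two}, where $\lambda=2\gamma$, is the case of one speed. With a state of rest the condition remains sufficient but is no longer necessary, as the model of Ref.~\cite{Basu} shows.

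\subsection{Joint distribution on the axes of a $d$-dimensional lattice}

Consider an RTP of unit speed in an isotropic trap in $d\ge2$ dimensions, oriented along one of the $2d$ directions $\pm\mathbf e_a$. It turns by a right angle at total rate $\gamma>0$, all such turns being equally likely, and it reverses at rate $\rho\ge0$. Ref.~\cite{Smith} solves the case $d=2$, $\rho=0$, and Ref.~\cite{GMS} covers the line $\rho=\gamma/[2(d-1)]$. We treat all $d$, $\gamma$ and $\rho$.

The projection $\mathbf k\cdot\mathbf X$ of the position on a vector $\mathbf k$ is an RTP of the previous subsection. Its blocks are the axes, with $u_a=|k_a|$ and $A_{ab}=\gamma/(d-1)$ for $a\neq b$. Thus $\omega_a=1/d$ and $\kappa=\gamma d/(d-1)$. Eq.~\eqref{YZ} gives
\begin{equation}
\mathbf k\cdot\mathbf X\eqd Y\Big(\sum_aD_ak_a^2\Big)^{1/2},\qquad \lambda=\gamma+2\rho,\qquad \alpha_a=\alpha=\frac{\gamma}{2(d-1)}. \label{proj}
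\end{equation}
Let $(c)_N=\Gamma(c+N)/\Gamma(c)$. For $N=\sum_aN_a$ we have
\begin{equation}
\la Y^{2N}\ra=\frac{(\frac12)_N}{(\frac{\lambda+1}2)_N},\qquad \Big\la\prod_aD_a^{N_a}\Big\ra=\frac{\prod_a(\alpha)_{N_a}}{(d\alpha)_N}.
\end{equation}
We raise Eq.~\eqref{proj} to the power $2N$, compare coefficients of $\prod_ak_a^{2N_a}$, and use $(2N)!=4^NN!\,(\frac12)_N$. This yields
\begin{equation}
\Big\la\prod_aX_a^{2N_a}\Big\ra=\frac{\prod_a(\frac12)_{N_a}(\alpha)_{N_a}}{(\frac{\lambda+1}2)_N\,(d\alpha)_N}. \label{mixed}
\end{equation}
Moments with an odd exponent vanish by symmetry.

For $\lambda>d-1$, let $\mathbf U$ be a vector in the unit ball, independent of $D$, with density proportional to $(1-|\mathbf U|^2)^{(\lambda-d-1)/2}$. Its component along any unit vector is distributed as $Y$. The vector with components $\sqrt{D_a}\,U_a$ therefore has the projections \eqref{proj}. Since the projections determine the law, the joint density is
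\begin{equation}
\mathcal P_\lambda(\mathbf x)=\frac{\Gamma(\frac{\lambda+1}2)}{\pi^{d/2}\,\Gamma(\frac{\lambda-d+1}2)}\left\la\prod_aD_a^{-1/2}\Big(1-\sum_a\frac{x_a^2}{D_a}\Big)_+^{(\lambda-d-1)/2}\right\ra. \label{joint}
\end{equation}
It is a superposition of ellipsoidal profiles, which together fill the region $\sum_a|x_a|\le1$.

Smaller $\lambda$ are reached by differentiation. At fixed $\alpha$, lowering $\lambda+2$ to $\lambda$ multiplies the moment \eqref{mixed} by $(\lambda+1+2N)/(\lambda+1)$. On the other hand, applying $-\mathbf x\cdot\nabla$ to a density multiplies its moments of degree $2N$ by $d+2N$. A compactly supported distribution is determined by its moments, so
\begin{equation}
\mathcal P_\lambda=\frac{\lambda+1-d-\mathbf x\cdot\nabla}{\lambda+1}\;\mathcal P_{\lambda+2}
\end{equation}
in the sense of distributions. A finite number of such steps covers all rates.

For $d=2$ and $\lambda>1$, Eq.~\eqref{joint} is a single integral. Let $t_-<t_+$ be the roots of $t^2-(1+x^2-y^2)t+x^2=0$. Then, for $|x|+|y|<1$,
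\begin{equation}
\mathcal P(x,y)=\frac{\lambda-1}{2\pi B(\frac\gamma2,\frac\gamma2)}\int_{t_-}^{t_+}\id t\;\frac{[(t-t_-)(t_+-t)]^{(\lambda-3)/2}}{[t(1-t)]^{\rho}}.
\end{equation}
For $\rho=0$ this is proportional to
\begin{equation}
(t_+-t_-)^{\gamma-2}=\big\{[1-(x+y)^2][1-(x-y)^2]\big\}^{\gamma/2-1},
\end{equation}
which is the product form found in Ref.~\cite{Smith}.

\subsection{Position distribution for hierarchical clock models}

Finally, consider a planar RTP of unit speed with the $n$ orientations $\psi=2\pi k/n$. Fix a factorization $n=r_1r_2\cdots r_L$ into integers $r_l\geq2$, and put $n_l=r_1\cdots r_l$ and $n_0=1$. Each rotation by an angle that is a multiple of $2\pi/n_l$, but not of $2\pi/n_{l-1}$, occurs at rate $\gamma_l$. The rates $\gamma_1,\dots,\gamma_L$ are arbitrary and non-negative, with $\gamma_L>0$. We project the position on the direction $\phi$, so that the velocities are $\cos(\psi-\phi)$.

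Group the orientations into blocks with a common value of $r_1\psi$ modulo $2\pi$. The velocities in a block are the roots, with multiplicity, of
\begin{equation}
T_{r_1}(v)=\cos(r_1\psi-r_1\phi),
\end{equation}
where $T_r$ is the Chebyshev polynomial. Hence Eq.~\eqref{cond} holds with $\theta_k=1/r_1$.

All jumps from one given block to another have the same rate $\gamma_l$, for some $l\geq2$. Thus Eq.~\eqref{Qblock} also holds, with $A_{ab}=r_1\gamma_l$ and
\begin{equation}
\lambda=r_1\gamma_1+\sum_{l\ge2}(n_l-n_{l-1})\gamma_l.
\end{equation}
The decimated particle has the rate matrix $A/r_1$. It is therefore the clock with factors $r_2,\dots,r_L$ and the \emph{same} rates $\gamma_2,\dots,\gamma_L$, projected on the direction $r_1\phi$.

After $L$ steps a single state remains, with velocity $\cos n\phi$. Applying Eq.~\eqref{dec} at each step, we obtain $X\eqd Z_0$, where
\begin{equation}
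Z_L=\cos n\phi,\qquad Z_{l-1}=\sum_{q=1}^{r_l}D^{(l)}_q\cos\left(\frac{\arccos Z_l+2\pi q}{r_l}\right). \label{clock}
\end{equation}
The $D^{(l)}$ are independent Dirichlet vectors, and all the parameters of $D^{(l)}$ are equal to
\begin{equation}
\alpha^{(l)}=\gamma_l+\frac1{n_l}\sum_{l'>l}(n_{l'}-n_{l'-1})\,\gamma_{l'}.
\end{equation}
Since $\phi$ is arbitrary, Eq.~\eqref{clock} determines the full planar distribution. For $n=2^L$ it is a nested radical,
\begin{equation}
Z_{l-1}=Y_l\sqrt{\frac{1+Z_l}{2}},
\end{equation}
with independent $Y_l$ of density proportional to $(1-y^2)^{\alpha^{(l)}-1}$ on $(-1,1)$. The model of Ref.~\cite{Basu} is the case $L=2$, $\gamma_1=0$, $\gamma_2=\gamma/2$ and $\phi=0$.

\section{Conclusion}

We have obtained the stationary position distribution of a harmonically trapped RTP with any finite number of internal states, for arbitrary velocities and jump rates. The distribution is analytic away from the points $v_j/\mu$, and we have computed the amplitude of its singular part at each such point that belongs to a single state. For states arranged in polynomial blocks, an exact decimation reduces the position to a Dirichlet average. This solves in closed form several families with correlated tumbles and unboundedly many states, and it locates the shape-transition in one of them.

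For general rates the solution is a convergent matrix series, and we do not claim that it reduces to classical special functions. In particular, the clock with only nearest-neighbour rotations and $n\ge5$ is covered by Eq.~\eqref{main}, but not by the hierarchy \eqref{clock}. It would be interesting to know whether it has a closed form. Other open questions are whether the decimation extends to the relaxation towards the stationary state, and whether any part of it survives in a non-harmonic trap.

\end{document}
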